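# A Weyl law for neural fields with transmission delays and diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spek, Kuznetsov and van Gils gave a test for the eigenvalues of a delayed neural field with diffusion. It applies on an interval, to sums of exponential kernels, and away from certain degenerate spectral values. We remove the non-degeneracy hypotheses, determine algebraic multiplicities, and locate the large eigenvalues in left sectors with exponential accuracy. We then prove a Weyl law on every bounded Lipschitz domain, in every dimension, for every kernel that is a smooth function of distance and is not flat at zero. The number of eigenvalues grows exponentially, with explicit rate and leading constant, and the eigenvalues concentrate on equally spaced horizontal lines. The law holds for all coupling strengths outside a set of capacity zero, and in several cases without exception.

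## 1. Setting and results

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. Let $\alpha,\tau>0$, $d\ge0$, $\gamma\in\mathbb R\setminus\{0\}$ and $J\in C^\infty([0,\infty);\mathbb R)$. The linearised neural field is
$$
\partial_tu=d\nabla^2u-\alpha u+\gamma\int_\Omega J(|x-y|)\,u(t-\tau-|x-y|,y)\,dy, \tag{1}
$$
with Neumann conditions if $d>0$. In the notation of [1], $\gamma=\alpha S'(0)$ and $\tau=\tau^0$. On $L^2(\Omega)$ put
$$
L=\alpha-d\nabla^2,\qquad K_zq(x)=\int_\Omega J(|x-y|)e^{-z|x-y|}q(y)\,dy,\qquad
\Delta(z)=z+L-\gamma e^{-\tau z}K_z .
$$

The *multiplicity* of an eigenvalue $\lambda$ is the dimension of the space of solutions of (1) of the form $e^{\lambda t}\times$(polynomial in $t$). This is its algebraic multiplicity for the generator of (1). Such solutions are continuous on $\overline\Omega$ by elliptic regularity [16], so the state space of [1] gives the same multiplicities. When $d=0$ we disregard the point $-\alpha$. Elsewhere the spectrum is discrete, by the analytic Fredholm theorem.

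### Previous results

Consider the case
$$
\Omega=(-1,1),\quad d>0,\quad J(s)=\sum_{j=1}^N\eta_je^{-\mu_js},\quad \eta_j\ne0,\quad \mu_j\text{ distinct}. \tag{2}
$$
Theorems 36 and 37 of [1] give a determinant test for eigenvalues and a resolvent formula. They require an auxiliary polynomial to have $2N+2$ distinct roots, and the numbers $(\mu_j+z)^2$ to be distinct. The test does not give algebraic multiplicities. It builds on the work [2, 3] for $d=0$.

The spectrum on a rectangle is listed as an open problem in [1]. It was characterised in [4] for $d=0$, a single exponential, and the $\ell^1$ distance, where variables separate. On the circle [5] and the sphere [6, 7], symmetry gives one characteristic equation per harmonic. To my knowledge, no asymptotic count of the eigenvalues of (1) was known, even on an interval.

### New results

In case (2), let $k_j=\mu_j+z$, $k=\operatorname{diag}(k_j)$ and $\mathbf 1=(1,\dots,1)^T$. Define the $(N+1)\times(N+1)$ matrices
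$$
P=\begin{pmatrix}1&0\\0&-k\end{pmatrix},\quad
Q=\begin{pmatrix}(z+\alpha)/d&-\gamma e^{-\tau z}\eta^T/d\\ 2\cdot\mathbf 1&-k\end{pmatrix},\quad
\Pi=\begin{pmatrix}0&0\\0&I_N\end{pmatrix}.
$$
With $\mathsf C(M)=\sum_{i\ge0}M^i/(2i)!$ and $\mathsf S(M)=\sum_{i\ge0}M^i/(2i+1)!$, define the entire matrix functions
$$
E_+(z)=Q\,\mathsf S(PQ)-\Pi\,\mathsf C(PQ),\qquad E_-(z)=\mathsf C(QP)-\Pi P\,\mathsf S(QP).
$$

**Theorem 1.** Assume (2). For every $\lambda\in\mathbb C$, the multiplicity of $\lambda$ equals the order of vanishing of $\det E_+\det E_-$ at $\lambda$. Wherever this product is nonzero, $\Delta(z)^{-1}$ is given by (6) below.

The values excluded in [1] can be eigenvalues. If $N=1$ and $\alpha-\mu_1=2\gamma\eta_1e^{\tau\mu_1}$, the excluded value $-\mu_1$ has a constant eigenfunction.

**Theorem 2.** Assume (2) and $J(0)\ne0$. To each solution $z_*$ of
$$
\frac{2\gamma}{d}\bigl(J(0)z-J'(0)\bigr)e^{-\tau z}=\Bigl(\frac{\pi j}{2}\Bigr)^4,\qquad j=1,2,\dots, \tag{3}
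$$
attach the disc $|z-z_*|<e^{-c|z_*|}/j$. For each $\varepsilon\in(0,1)$ there are $c,R>0$ such that the following holds in $\Sigma=\{\operatorname{Re}z<-\varepsilon|z|,\ |z|>R\}$. Each disc centred in $\Sigma$ contains exactly one eigenvalue, which is simple. Each eigenvalue in $\Sigma$ lies in exactly one disc.

Now let $\Omega$ and $d\ge0$ be arbitrary, and assume only that the Taylor series of $J$ at $0$ is not zero. Let $p$ be the least odd integer for which the coefficient $a(z)$ of $s^p$ in $J(s)e^{-zs}$ is not identically zero. Then $a$ is a real polynomial of degree at most one. If $J(0)\neq0$, then $p=1$ and $a(z)=J'(0)-J(0)z$.

The Fourier transform of $|x|^p$ is $c_{n,p}|\xi|^{-n-p}$ away from $0$, where
$$c_{n,p}=2^{n+p}\pi^{n/2}\,\Gamma(\tfrac{n+p}2)/\Gamma(-\tfrac p2).$$
Put
$$
(m,\,b(z))=\begin{cases}(n+p+2,\ c_{n,p}\,a(z)/d),&d>0,\\ (n+p,\ c_{n,p}\,a(z)/(z+\alpha)),&d=0,\end{cases}
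\qquad \rho=\frac nm .
$$
Write $b(z)\sim\beta(-z)^\ell$ as $z\to\infty$, with $\beta\in\mathbb R\setminus\{0\}$. Let $\omega_n$ be the volume of the unit ball, and set
$$
W(r)=\frac{\omega_n|\Omega|}{(2\pi)^n}\,|\gamma\beta|^\rho\,r^{\ell\rho}e^{\rho\tau r},\qquad
Y=\{y\in\mathbb R:\gamma\beta e^{-i\tau y}>0\}.
$$
Let $\mathcal N(r)$ count, with multiplicity, the eigenvalues with $\alpha+1\le|\lambda|\le r$. Let $\mathcal N_I(r)$ count those among them with $\operatorname{Im}\lambda\in I$.

**Theorem 3 (Weyl law).** Fix $\Omega,J,\alpha,\tau,d$.

1. For every $\gamma\ne0$, $\mathcal N(r)=O(\sqrt r\,W(r))$.
2. There is a Borel set $\mathcal E\subset\mathbb R$ of logarithmic capacity zero, hence of Hausdorff dimension zero, such that for all nonzero $\gamma\notin\mathcal E$,
$$
\mathcal N(r)\sim\sqrt{\frac{\tau r}{2\pi\rho}}\;W(r),\qquad
\frac{\mathcal N_I(r)}{W(r)}\longrightarrow\#(I\cap Y). \tag{4}
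$$
Here $I$ is any bounded interval whose endpoints are not in $Y$.
3. One may take $\mathcal E=\varnothing$ if $\rho>1/2$, and also under the hypotheses of Theorem 2.

Suppose $J(0)\ne0$. Then $\rho>1/2$ covers all $n\ge2$ without diffusion and all $n\ge4$ with diffusion. On any planar domain with $d>0$, including a rectangle, (4) reads
$$
\mathcal N(r)\sim\frac{|\Omega|}{4\pi}\sqrt{\frac{5\tau}{4\pi}}\Bigl(\frac{2\pi|\gamma J(0)|}{d}\Bigr)^{2/5}r^{9/10}e^{2\tau r/5}.
$$
In every dimension, any positive diffusion lowers $\rho$ from $n/(n+1)$ to $n/(n+3)$. It also reverses the sign of $\beta$, which shifts the lines of concentration by $\pi/\tau$.

I do not know whether $\mathcal E$ can be nonempty in the remaining cases, which include $d>0$ and $n=2,3$. For $n\ge2$ the description is asymptotic, and no closed formula for individual eigenvalues is claimed.

**Method.** Theorem 1 uses the classical realisation of a semi-separable kernel as a boundary value problem [10]. In Theorem 3 the difficulty is that $K_z$ is non-normal and exponentially large in the left half-plane. We treat $\gamma b(z)e^{-\tau z}$ as an independent variable, use self-adjointness for positive $z$, and carry the resulting lower bound around an annulus by subharmonicity. Comparing perturbation determinants is classical [9]. The use of potential theory to obtain spectral asymptotics for generic parameters is inspired by work on resonances by Christiansen [13] and Dinh–Vu [14].

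## 2. Proof of Theorem 1

For a holomorphic operator family $B(z)$, consider the germs $q$ meromorphic at $\lambda$ for which $Bq$ is holomorphic, modulo holomorphic germs. For $B=\Delta$, the map $q\mapsto\operatorname{Res}_\lambda e^{zt}q(z)$ shows that the dimension of this space is the multiplicity of $\lambda$. The dimension is unchanged when $B$ is multiplied by invertible holomorphic families.

We use the following theorem of Gohberg and Sigal [8]. If $B-I$ is holomorphic with trace-class values and $\det B\not\equiv0$, this dimension is the order of vanishing of $\det B$ at $\lambda$.

Given $q$, put
$$
g_j^+(x)=\int_{-1}^xe^{-k_j(x-y)}q(y)\,dy,\qquad g_j^-(x)=\int_x^1e^{-k_j(y-x)}q(y)\,dy .
$$
For every $z$, these are the unique solutions of
$$(g_j^\pm)'=\mp k_jg_j^\pm\pm q,\qquad g_j^\pm(\mp1)=0.$$
Let $U=(U_1,U_2)$, with $U_1=(q,g^++g^-)$ and $U_2=(q',g^+-g^-)$. Then $\Delta(z)q=f$, including the Neumann conditions, is equivalent to
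$$
U'=\mathcal AU-\frac fd\binom0{e_0},\qquad B_\pm U:=U_2(\pm1)\mp\Pi U_1(\pm1)=0,\qquad
\mathcal A=\begin{pmatrix}0&P\\Q&0\end{pmatrix}, \tag{5}
$$
where $e_0$ is the first unit vector. Since
$$
e^{x\mathcal A}=\begin{pmatrix}\mathsf C(x^2PQ)&xP\,\mathsf S(x^2QP)\\ xQ\,\mathsf S(x^2PQ)&\mathsf C(x^2QP)\end{pmatrix},
$$
a solution of $U'=\mathcal AU$ satisfies $B_\pm U=\pm E_+U_1(0)+E_-U_2(0)$.

The passages between $q$, $U$ and $U(0)$ only involve solving initial value problems with entire coefficients. They therefore identify the spaces of germs for $\Delta$ and for $E_+\oplus E_-$. As $\Delta(z)$ is invertible for large positive $z$, neither determinant vanishes identically. This proves the multiplicity statement.

Put $U_f(x)=-d^{-1}\int_0^xe^{(x-y)\mathcal A}\binom0{e_0}f(y)\,dy$. Solving the boundary conditions in (5) shows that $\Delta(z)^{-1}f$ is the first entry of
$$
U_f(x)-\frac12e^{x\mathcal A}\begin{pmatrix}E_+^{-1}(B_+-B_-)U_f\\ E_-^{-1}(B_++B_-)U_f\end{pmatrix}. \tag{6}
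$$
∎

## 3. Proof of Theorem 2

We work in a slightly larger sector than $\Sigma$, and $c>0$ may decrease from line to line. Let $\kappa(z)$ be a holomorphic fourth root of the left side of (3). Then $|\kappa|\ge e^{c|z|}$ and $\kappa'/\kappa\to-\tau/4$.

**Exponents.** In the coordinates $(q,q',g^+,g^-)$, put
$$
V_\xi(x)=e^{\xi x}\Bigl(1,\ \xi,\ \bigl(\tfrac1{k_j+\xi}\bigr)_j,\ \bigl(\tfrac1{k_j-\xi}\bigr)_j\Bigr).
$$
This solves the homogeneous differential equation in (5) precisely when
$$
z+\alpha-d\xi^2=\gamma e^{-\tau z}\sum_j\eta_j\Bigl(\frac1{k_j-\xi}+\frac1{k_j+\xi}\Bigr). \tag{7}
$$
At a multiple root, the $\xi$-derivatives of $V_\xi(0)$ give a Jordan chain of the corresponding length.

For $|\xi|\asymp|\kappa|$, equation (7) reads $\xi^4=\kappa^4(1+O(|z/\kappa|^2))$. By Rouché's theorem it has four simple roots $\pm\xi_a,\pm\xi_b$, with
$$\xi_a=\kappa+O(e^{-c|z|}),\qquad \xi_b=i\kappa+O(e^{-c|z|}).$$

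Next put $\xi=z+\theta$ and divide (7) by $\gamma e^{-\tau z}$. Locally uniformly for $\theta\notin\{\mu_j\}$, the equation tends to $\sum_j\eta_j/(\mu_j-\theta)=0$. This has $N-1$ roots with multiplicity, because $\sum_j\eta_j=J(0)\ne0$. Hence (7) has roots $\pm\xi_1,\dots,\pm\xi_{N-1}$, where $\xi_l=z+O(1)$ stays a fixed distance from every $k_j$. We have now found all $2N+2$ exponents.

**The boundary determinants.** A basis of the even ($+$) or odd ($-$) solutions consists of:

- $V_\xi\pm V_{-\xi}$, for $\xi=\xi_a,\xi_b$;
- the divided differences of $\xi\mapsto e^\xi(V_\xi\pm V_{-\xi})$ at $\xi_1,\dots,\xi_l$, for $1\le l<N$.

Determinants formed from these successive divided differences are symmetric in the nodes, so they are holomorphic in $z$.

The boundary data $(g^-(1);q'(1))$ of $V_\xi\pm V_{-\xi}$ are
$$e^\xi\mathbf c(\xi)\pm e^{-\xi}\mathbf c(-\xi),\qquad \mathbf c(\xi)=\bigl((\tfrac1{k_j-\xi})_j\,;\ \xi\bigr).$$
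Form the matrix of boundary data of the basis. Its determinant is $\det E_\pm$ times a nonvanishing holomorphic function.

Divide the last row by $\kappa^2$ and multiply the first two columns by $\kappa$. These two columns become
$$
(e^\kappa\mp e^{-\kappa})(-\mathbf 1;1)+O(e^{|\operatorname{Re}\kappa|-c|z|}),\qquad
i(e^{i\kappa}\mp e^{-i\kappa})(\mathbf 1;1)+O(e^{|\operatorname{Im}\kappa|-c|z|}).
$$
By Cauchy's formula, the divided differences of $e^{2\xi}\mathbf c(\xi)$ are $O(e^{-c|z|})$. So, up to sign, the other columns are
$$(h_l;0)+O(e^{-c|z|}),\qquad (h_l)_j=\prod_{i\le l}(k_j+\xi_i)^{-1}.$$
Clearing denominators row by row gives a Vandermonde determinant:
$$
\det(\mathbf 1,h_1,\dots,h_{N-1})=\pm\frac{\prod_{i<j}(\mu_i-\mu_j)}{\prod_{j,l}(k_j+\xi_l)} .
$$
Its modulus is comparable to $|z|^{-N(N-1)}$. Therefore, up to a nonvanishing holomorphic factor,
$$
\det E_+\det E_-=\sinh2\kappa\,\sin2\kappa+O\bigl(e^{2|\operatorname{Re}\kappa|+2|\operatorname{Im}\kappa|-c|z|}\bigr).
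$$

**Zeros.** The large zeros of the main term are simple. They lie in $\frac\pi2(\mathbb Z\cup i\mathbb Z)$, which is condition (3). At distance at least $\delta\le1$ from them, the main term has modulus at least a constant times $\delta e^{2|\operatorname{Re}\kappa|+2|\operatorname{Im}\kappa|}$.

Apply Rouché's theorem in the local coordinate $\kappa$, with $\delta=e^{-c|z|/2}$. Since $|dz/d\kappa|\asymp1/j$ near a solution of (3), Theorem 2 follows from Theorem 1. ∎

## 4. Singular values

We turn to Theorem 3. Fix a large $r_0>\alpha+1$, independent of $\gamma$, such that $b$ has no zeros or poles in $|z|\ge r_0-1$.

Say that a compact operator has *order $\ge s$* if its singular values satisfy $s_j=O(j^{-s/n})$. It has *order $>s$* if it has order $\ge s'$ for some $s'>s$. Orders add under composition. The embedding $H^{t+s}\to H^t$ on a ball has order $\ge s$.

Let $\Lambda=(1-\nabla^2)^{1/2}$ on $\mathbb R^n$, and let $G_s=1_\Omega\Lambda^{-s}1_\Omega$ on $L^2(\Omega)$. Put $T=G_m$, and write its eigenvalues as $1/\nu_j$. The classical asymptotic formula for truncated convolution operators [11, 12] states that
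$$
\#\{j:\nu_j\le t\}\sim(2\pi)^{-n}\omega_n|\Omega|\,t^\rho\qquad(t\to\infty). \tag{8}
$$

**Lemma 4.** Let $H=(1-\nabla^2)^{-1}$ on $\Omega$ with Neumann conditions. For $s>0$, the operator $HG_s-G_{s+2}$ has order $>s+2$.

*Proof.* Let $\mathcal H=\{u\in H^1(\Omega):\nabla^2u=u\}$, the orthogonal complement of $H^1_0(\Omega)$. We first show that the embedding $\mathcal H\to L^2(\Omega)$ has order $>1$.

For small $\delta$, cover the boundary layer of width $\delta^{1/2}$ by $O(\delta^{1/2-n})$ grid cubes of side $\delta$. On these cubes, approximate an $H^1$ extension of $u$ by its means. The $L^2$ error is $O(\delta)\|u\|_{H^1}$.

Cover the rest of $\Omega$ by $O(\delta^{-3n/4})$ grid cubes of side $\delta^{3/4}$. On their union, Caccioppoli's inequality gives $\|D^2u\|_{L^2}\le C\delta^{-1/2}\|u\|_{H^1}$. So piecewise affine approximation also has error $O(\delta)\|u\|_{H^1}$. The total rank is $O(\delta^{1/4-n})$, so the embedding has order at least $n/(n-\frac14)>1$.

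Let $\iota:H^1(\Omega)\to L^2(\Omega)$ be the embedding and $R:H^1(\mathbb R^n)\to H^1(\Omega)$ the restriction. Then
$$H-G_2=\iota(I-RR^*)\iota^*.$$
Testing against $H^1_0(\Omega)$ shows that $I-RR^*$ maps into $\mathcal H$. Hence $H-G_2$ has order $>2$.

Finally,
$$G_{s+2}-G_2G_s=(1_\Omega\Lambda^{-2}1_{\Omega^c})(\Lambda^{-s}1_\Omega).$$
The first factor maps into $\mathcal H$ with order $\ge1$, hence into $L^2(\Omega)$ with order $>2$. The second has order $\ge s$. ∎

**Lemma 5.** For $|z|\ge r_0-1$ we have $K_z=c_{n,p}a(z)G_{n+p}+R'_z+R''_z$, where
$$
s_j(R'_z)\le|z|^Cj^{-(n+p+2)/n},\qquad s_j(R''_z)\le C_ke^{C|z|}j^{-k}\quad\text{for every }k,
$$
and $C$ does not depend on $k$.

*Proof.* Let $f_z(s)=J(s)e^{-zs}$, and let $\chi\in C_c^\infty([0,1))$ equal $1$ near $0$. Let $R''_z$ have the smooth convolution kernel $f_z(|x|)(1-\chi(|z||x|))$. On a fixed ball, its derivatives of order $k$ are at most $C_ke^{C|z|}$. This gives the second bound.

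Put $g_z(s)=f_z(s)\chi(|z|s)-a(z)s^p\chi(s)$. Each of its derivatives is bounded by a power of $|z|$. By the choice of $p$, its Taylor polynomial $t_z$ of degree $p+1$ is even. Thus $t_z(|x|)\chi(|x|)$ is smooth.

The remainder $h(x)=(g_z-t_z\chi)(|x|)$ satisfies
$$|\partial^\nu h(x)|\le|z|^C|x|^{p+2-|\nu|}\qquad(|\nu|\le n+p+3).$$
Split its Fourier integral smoothly at $|x|=1/|\xi|$, and integrate by parts $n+p+3$ times in the outer part. It follows that the Fourier transform of $g_z(|x|)$ is $O(|z|^C\langle\xi\rangle^{-n-p-2})$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$.

The Fourier transform of $|x|^p\chi(|x|)$ is $c_{n,p}\langle\xi\rangle^{-n-p}+O(\langle\xi\rangle^{-n-p-2})$. So $R'_z$ is the compression to $\Omega$ of a convolution $L^2\to H^{n+p+2}$ of norm $O(|z|^C)$. This gives the first bound. ∎

Define
$$
T_z=b(z)^{-1}(z+L)^{-1}K_z,\qquad \zeta(z)=\gamma b(z)e^{-\tau z},
$$
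so that $\Delta(z)=(z+L)(I-\zeta(z)T_z)$. By Lemma 5, $K_z$ is locally bounded in trace norm, and is therefore holomorphic in that norm.

Call $z$ *regular* if $|z|\ge r_0-1$ and $\operatorname{dist}(-z,\operatorname{spec}L)\ge|z|^{-n}$. Write
$$\mathcal L_t(X)=\sum_j\log(1+ts_j(X)).$$

**Lemma 6.** There is $\sigma_0\in(0,\rho)$ such that, for all $\varepsilon>0$, $t>0$ and regular $z$,
$$
\mathcal L_t(T_z-T)\le C_\varepsilon e^{\varepsilon|z|}(1+t)^{\sigma_0},\qquad
\mathcal L_t(T_z)+\mathcal L_t(T)\le C_\varepsilon e^{\varepsilon|z|}(1+t)^{\rho}.
$$

*Proof.* We claim that $T_z-T=X_1+X_2$, where for some $\sigma_0<\rho$,
$$s_j(X_1)\le|z|^Cj^{-1/\sigma_0},\qquad s_j(X_2)\le C_ke^{C|z|}j^{-k}.$$
For $d=0$ this is Lemma 5. For $d>0$, use the identity
$$d(z+L)^{-1}=H+(d-z-\alpha)(z+L)^{-1}H$$
twice to get $s_j(d(z+L)^{-1}-H)\le|z|^Cj^{-4/n}$. The claim then follows from Lemmas 4 and 5.

If $s_j(X)\le Mj^{-1/q}$ with $0<q<1$, comparison with an integral gives $\mathcal L_t(X)\le C_q(Mt)^q$. Apply this to $X_1$ with $q=\sigma_0$, to $T$ with $q=\rho$, and to $X_2$ with $q=1/k$ as small as needed. Ky Fan's inequality gives $\mathcal L_t(X+X')\le2\mathcal L_t(X)+2\mathcal L_t(X')$, which finishes the proof. ∎

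## 5. A determinant in two variables

For trace-class $X$, with $I-X$ invertible in the case of the lower bound,
$$
-C\,\mathcal L_1(X)\log\bigl(2+\|(I-X)^{-1}\|\bigr)\le\log|\det(I-X)|\le\mathcal L_1(X). \tag{9}
$$
Indeed, the eigenvalues $x_j$ of $X$ satisfy Weyl's inequality $\sum\log(1+|x_j|)\le\mathcal L_1(X)$ [9]. This gives the upper bound. For the lower bound, use $-\log|1-x_j|\le2|x_j|$ when $|x_j|\le\frac12$, and $|1-x_j|^{-1}\le\|(I-X)^{-1}\|$ otherwise.

If $d=0$, put $\Theta=1$. If $d>0$, the eigenvalues of $L$ satisfy $l_j\ge cj^{2/n}$. In that case let $\Theta$ be the Weierstrass product of genus $n-1$ with zeros $-l_j$. The standard estimates for elementary factors give $\log|\Theta(z)|\le C|z|^n$ everywhere, and $\log|\Theta(z)|\ge-Cz^n$ for $z>0$.

For an independent variable $\zeta\in\mathbb C$, define
$$
D(z,\zeta)=\Theta(z)\det(I-\zeta T_z),\qquad D_0(\zeta)=\det(I-\zeta T),\qquad \Phi=\log|D|-\log|D_0|.
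$$

The singularities of $D$ at $z=-l$, $l\in\operatorname{spec}L$, are removable. To see this, let $\Pi_l$ be the eigenprojection. Near $-l$,
$$(z+L+\Pi_l)^{-1}\bigl(z+L-\zeta b(z)^{-1}K_z\bigr)$$
is a holomorphic trace-class perturbation of $I$. Its determinant is
$$\Bigl(\frac{z+l}{z+l+1}\Bigr)^{\operatorname{rank}\Pi_l}\det(I-\zeta T_z),$$
which equals $D$ up to a nonvanishing holomorphic factor.

By the Gohberg–Sigal theorem, the eigenvalues in $|z|\ge r_0$, with multiplicity, are thus the zeros of
$$F(z)=D(z,\zeta(z)).$$
We compare $F$ with $F_0(z)=D_0(\zeta(z))$.

Fix $\sigma\in(\sigma_0,\rho)$. For nonreal $\zeta$ put
$$M(\zeta)=\bigl(1+|\zeta|/|\sin\arg\zeta|\bigr)^\sigma.$$

**Lemma 7.** For $\varepsilon>0$ and $|z|\ge r_0$:

- (a) $\log|D(z,\zeta)|\le C_\varepsilon e^{\varepsilon|z|}(1+|\zeta|)^\rho$ for all $\zeta$.
- (b) $\Phi(z,\zeta)\le C_\varepsilon e^{\varepsilon|z|}M(\zeta)$ for nonreal $\zeta$.
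- (c) $\Phi(z,\zeta)\ge-C_\varepsilon e^{\varepsilon z}M(\zeta)$ for nonreal $\zeta$ and real $z\ge r_0$.

*Proof.* We have $D/D_0=\Theta\det(I-X)$, with $X=\zeta(I-\zeta T)^{-1}(T_z-T)$. Since $T$ is self-adjoint, $\|(I-\zeta T)^{-1}\|\le1/|\sin\arg\zeta|$. So (a) and (b) follow at regular points from (9) and Lemma 6.

The nonregular points within distance $1$ of a given $z$ are covered by $O(|z|^{n/2})$ discs of radius $O(|z|^{-n})$. For large $r_0$, some circle about $z$ of radius less than $1$ avoids these discs. The maximum principle in $z$, with $\zeta$ fixed, gives (a) and (b) everywhere.

For real $z\ge r_0$, the operators $A=(z+L)^{-1/2}$ and $B=K_z/b(z)$ are self-adjoint, with norms at most $z^C$. Moreover,
$$
(I-\zeta T_z)^{-1}=I+\zeta A(I-\zeta ABA)^{-1}AB .
$$
Hence $(I-X)^{-1}=(I-\zeta T_z)^{-1}(I-\zeta T)$ has norm at most $z^C(1+|\zeta|/|\sin\arg\zeta|)^2$. Now apply the lower bound in (9). The logarithm is absorbed because $\sigma>\sigma_0$. ∎

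**Lemma 8.** Let $\mathcal U\subset\mathbb C$ be a bounded domain, $\mathcal K\subset\mathcal U$ compact, and $z_0\in\mathcal U$. Suppose $u$ is subharmonic on $\mathcal U$, with $u\le M$ and $u(z_0)\ge-M$ for some $M>0$. Then every probability measure $\nu$ on $\mathcal K$ satisfies
$$
\int|u|\,d\nu\le CM\Bigl(1+\sup_{z'}\int\log^+\frac1{|z-z'|}\,d\nu(z)\Bigr),
$$
where $C$ depends only on $\mathcal U,\mathcal K,z_0$.

*Proof.* We may take $M=1$. By the compactness theorem for subharmonic functions [15, Theorem 4.1.9], all such $u$ lie in a bounded subset of $L^1_{\rm loc}(\mathcal U)$. Their Riesz masses on a fixed compact neighbourhood of $\mathcal K$ are therefore uniformly bounded. In the interior of that neighbourhood, $u$ is the logarithmic potential of this mass plus a harmonic function. The harmonic function is bounded in $L^1$, hence uniformly bounded on $\mathcal K$. Integrate against $\nu$ and use Fubini's theorem. ∎

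## 6. Comparison of $F$ and $F_0$

Call a quantity *negligible* if it is $O(e^{\rho'\tau r})$ for some $\rho'<\rho$. Put
$$v(z)=\log|F(z)|-\log|F_0(z)|=\Phi(z,\zeta(z)).$$
Integrals over plane regions are taken with respect to area.

**Proposition 9.** The integral $\int_{r_0\le|z|\le r}v^+$ is negligible for every $\gamma$. The integral $\int_{r_0\le|z|\le r}|v|$ is negligible for all $\gamma$ outside a Borel set of capacity zero, and for all $\gamma$ if $\rho>1/2$.

*Proof.* By summation, it suffices to treat the annuli $r/2\le|z|\le r$ for large integers $r$. Below, $\varepsilon>0$ is arbitrarily small, and constants in exponents do not depend on it.

**Step 1: away from the far left.** We claim that for $0<\vartheta<1$ and every $\gamma$,
$$
\int_{r/4\le|z|\le3r,\ \operatorname{Re}z\ge-\vartheta r}|v|\le C_\varepsilon e^{(\rho\tau\vartheta+C\varepsilon)r}. \tag{10}
$$
Apply Lemma 8 to $\log|F(rz)|$ and $\log|F_0(rz)|$, with normalised area measure, $z_0=1$, and
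$$\mathcal U=\{\tfrac18<|z|<4,\ \operatorname{Re}z>-\vartheta-\varepsilon\}.$$
The required upper bounds come from Lemmas 6 and 7(a). The lower bounds at $z_0$ come from (9) and Lemma 6, because $\zeta(r)\to0$ and $\|\zeta(r)T_r\|\to0$. This proves (10).

It remains to treat the region
$$\mathcal S_r=\{|z|\le r,\ \operatorname{Re}z\le-r/2\}.$$

**Step 2: a change of coordinate.** On $\operatorname{Re}z<-r_0$, put
$$w(z)=z-\tau^{-1}\log(\gamma b(z)),\qquad\text{so that}\quad\zeta(z)=e^{-\tau w(z)}.$$
Then $w'=1+O(1/|z|)$ and $w=z+O(\log|z|)$. For large $r_0$, the map $w$ is therefore bi-Lipschitz. For large $r$, Rouché's theorem shows that its inverse $Z$ is defined on
$$\{-2r\le\operatorname{Re}w\le-r/4,\ |\operatorname{Im}w|\le2r\},$$
and $Z(w)=w+O(\log r)$ there. Any fixed bounded neighbourhood of $w(\mathcal S_r)$ lies, for large $r$, in
$$
\mathcal Q_r=\{-(1+\varepsilon)r\le\operatorname{Re}w\le-2r/5,\ |\operatorname{Im}w|\le3r/2\}.
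$$
Since $\sigma<1$, the function $|\sin|^{-\sigma}$ is locally integrable. Thus
$$
\int_{\mathcal Q_r}M(e^{-\tau w})\le C_\varepsilon e^{(\sigma\tau+C\varepsilon)r}. \tag{11}
$$
With Lemma 7(b) and (10), this proves the assertion about $v^+$.

**Step 3: all $\gamma$ outside a set of capacity zero.** Take $w$ and $Z$ for the value $\gamma_*=\pm1$, and write $\gamma=\gamma_*e^{-\tau t}$ with $t\in\mathbb R$. Let $I_r(t)=\int_{\mathcal S_r}|v|$, computed for this $\gamma$. The function $\Phi$ does not depend on $\gamma$. For $t$ in a compact set and large $r$, the substitution $w=w(z)+t$ gives
$$
I_r(t)\le C\int_{\mathcal Q_r}\bigl|\Phi(Z(w-t),e^{-\tau w})\bigr| .
$$

Let $\mu$ be a compactly supported probability measure on $\mathbb R$ with
$$\sup_{t'}\int\log^+\frac1{|t-t'|}\,d\mu(t)<\infty.$$
Fix $w\in\mathcal Q_r$ with $e^{-\tau w}$ nonreal. The function $z\mapsto\Phi(rz,e^{-\tau w})$ is subharmonic on the whole annulus $\frac18<|z|<4$, because $D_0(e^{-\tau w})$ does not depend on $z$. Lemma 7(b) bounds it above there, and Lemma 7(c) bounds it below at $z=1$.

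Apply Lemma 8, with $\nu$ the image of $\mu$ under $t\mapsto Z(w-t)/r$. This measure is supported in $\frac15\le|z|\le3$. Since $Z$ is bi-Lipschitz, the supremum in Lemma 8 is $O(\log r)$. We obtain
$$
\int\bigl|\Phi(Z(w-t),e^{-\tau w})\bigr|\,d\mu(t)\le C_{\varepsilon,\mu}\,e^{C\varepsilon r}M(e^{-\tau w}).
$$
By (11), $\int I_r\,d\mu\le C_{\varepsilon,\mu}e^{(\sigma\tau+C\varepsilon)r}$.

Fix $\rho'\in(\sigma,\rho)$. By Markov's inequality and the Borel–Cantelli lemma, the Borel set
$$\{t:\ I_r(t)>e^{\rho'\tau r}\text{ for infinitely many integers }r\}$$
is null for every such $\mu$. A Borel set of positive capacity contains a compact set of positive capacity. The equilibrium measure of that compact set is such a $\mu$, by Frostman's theorem [17]. So the displayed set has capacity zero, and so does its image under $t\mapsto\gamma_*e^{-\tau t}$.

**Step 4: every $\gamma$, when $\rho>1/2$.** Fix $\gamma$ and use its coordinate $w$. We use an argument of Phragmén–Lindelöf type. Write $\tau w/2=-x+iy$, so that $\zeta=e^{2x-2iy}$. All zeros of $F_0$ then lie on the lines $y\in\pi\mathbb Z$.

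Choose $k\in(1,2\rho)$. For $h>0$, put
$$f(y)=(\sin^2y+h^2)^{1/2},\qquad\psi=f-h.$$
Then $\psi\ge0$, and $\psi$ and $\psi'$ vanish on $\pi\mathbb Z$. The identity $f''+f=h^2(1+h^2)f^{-3}$ gives
$$
\psi''+k^2\psi=\frac{h^2(1+h^2)}{f^3}+(k^2-1)f-k^2h\ \ge\ \min(1,k^2-1)\sqrt h-k^2h .
$$
The inequality follows by separating the cases $f\le\sqrt h$ and $f>\sqrt h$. Fix $h$ so small that the right side is positive.

Let $x_0=\tau r/6$ and $x_1=\tau(1+\varepsilon)r/2+1$. Choose $y_1\in\pi\mathbb Z\cap[3\tau r/4,\tau r]$. Let $\chi_1\ge0$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. On $\mathcal R=[x_0,x_1]\times[-y_1,y_1]$, which contains $\mathcal Q_r$, define
$$
\varphi=\chi_1(x-x_0)\bigl(\cosh k(x_1-x)-1\bigr)\psi(y),
$$
and set $\varphi=0$ elsewhere.

This function is $C^{1,1}$ and nonnegative, and it vanishes at the zeros of $F_0$. The distribution $\nabla^2v/2\pi$ is the counting measure of the zeros of $F$ minus that of the zeros of $F_0$. Hence
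$$\int v\,\nabla^2\varphi\ge0.$$

By the choice of $\psi$, we have $\nabla^2\varphi\ge0$ for $x\ge x_0+1$, and $\nabla^2\varphi\ge c>0$ on $\mathcal Q_r$. Also $|\nabla^2\varphi|\le Ce^{k(x_1-x)}$ on $\mathcal R$. Therefore
$$
c\int_{\mathcal Q_r}v^-\le C\int_{\mathcal R}v^+e^{k(x_1-x)}+Ce^{k(x_1-x_0)}\int_{\mathcal R\cap\{x\le x_0+1\}}|v| .
$$
By Lemma 7(b), the first term on the right is at most
$$C_\varepsilon\exp\bigl(\max(k/2,\sigma)\tau r+C\varepsilon r\bigr).$$
By (10) with $\vartheta=\frac13+\varepsilon$, the second is at most
$$C_\varepsilon\exp\bigl((k+\rho)\tau r/3+C\varepsilon r\bigr).$$
Both are negligible for small $\varepsilon$, since $k<2\rho$ and $\sigma<\rho$. ∎

## 7. Proof of Theorem 3

**The zeros of $F_0$ satisfy (4).** These zeros are the solutions of $\zeta(z)=\nu_j$. Since $\zeta'/\zeta=-\tau+O(1/|z|)$, each such equation has only simple roots in $r_0\le|z|\le r$, and $O(r^2)$ of them. On the part of this region where $\operatorname{Re}z\ge-r/2$, we have $|\zeta|\le Cre^{\tau r/2}$. By (8), the number of zeros there is negligible.

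The zeros in $\mathcal S_r$ lie on the curves where $\zeta>0$. These are preimages of horizontal lines under $w$. They are indexed by $y\in Y$ and satisfy
$$
\operatorname{Im}z=y+\frac\ell\tau\arg(-z)+O(1/r)=y+O\Bigl(\frac{1+|y|}r\Bigr).
$$
Along each curve, $\zeta$ increases as $\operatorname{Re}z$ decreases.

Uniformly for $|y|\le r^{3/5}$, the curve leaves the disc $|z|\le r$ at
$$\operatorname{Re}z=-r+\frac{y^2}{2r}+o(1).$$
At that point $\zeta=(1+o(1))|\gamma\beta|r^\ell e^{\tau r-\tau y^2/(2r)}$. By (8), the curve carries
$$(1+o(1))\,W(r)\,e^{-\rho\tau y^2/(2r)}$$
zeros in $\mathcal S_r$. This gives the second formula in (4) for $F_0$.

The other $O(r)$ curves carry $O(re^{-cr^{1/5}}W(r))$ zeros in total. Since $Y$ has spacing $2\pi/\tau$,
$$
\sum_{y\in Y}e^{-\rho\tau y^2/(2r)}\sim\frac\tau{2\pi}\sqrt{\frac{2\pi r}{\rho\tau}}=\sqrt{\frac{\tau r}{2\pi\rho}} .
$$
This gives the first formula in (4) for $F_0$.

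**Transfer to the eigenvalues.** For $\varphi\in C^{1,1}$ compactly supported in $|z|\ge r_0$,
$$
\sum_{F(z)=0}\varphi(z)-\sum_{F_0(z)=0}\varphi(z)=\frac1{2\pi}\int v\,\nabla^2\varphi. \tag{12}
$$
Suppose that $\int_{r_0\le|z|\le r}|v|$ is negligible. Approximate the indicator of either counting region from above and below by smooth functions with transition width $\delta$. We cut them off near $|z|=r_0$, which affects only finitely many points.

Their Laplacians are bounded independently of $r$. So the right side of (12) is $o(W(r))$. Since $W(r\pm\delta)/W(r)\to e^{\pm\rho\tau\delta}$, letting $r\to\infty$ and then $\delta\to0$ proves (4). By Proposition 9, this proves part 2, and part 3 when $\rho>1/2$.

**The interval.** Under the hypotheses of Theorem 2, we have $\rho=1/4$, and $\zeta(z)$ is the left side of (3). The sequence $(\pi j/2)^4$ satisfies (8), so the solutions of (3) satisfy (4) by the count above.

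Theorem 2 pairs these solutions with the eigenvalues in the sector $\operatorname{Re}z<-|z|/2$. Outside this sector, and within bounded distance of its boundary, the number of solutions in $|z|\le r$ is negligible. By (10) and (12), so is the number of eigenvalues. Thus (4) holds for every $\gamma$, which completes part 3.

**The upper bound.** For arbitrary $\gamma$, use (12) with
$$\varphi(z)=\chi_1(|z|-r_0)\Bigl(\log^+\frac{r+1}{|z|}\Bigr)^2.$$
For $|z|>r_0+1$ we have $0\le\nabla^2\varphi\le2$. So the right side of (12) is at most
$$\int_{r_0\le|z|\le r+1}v^++O(\log^2r),$$
which is negligible by Proposition 9.

Summing the count for $F_0$ over annuli of unit width gives
$$\sum_{F_0(z)=0}\varphi(z)=O(r^{-2}\sqrt r\,W(r)).$$
Since $\varphi\ge cr^{-2}$ on $r_0+1\le|z|\le r$, part 1 follows. ∎
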